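\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ad}{\mathbb A}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bsq}{~~~{\vrule height .9ex width .8ex depth -.1ex}}

\begin{document}
\begin{center}
{\Large\bf A Sharp Threshold for the Existence of Similar Sublattices}\\[\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

For which $c$ does a maximal even lattice of determinant $D$ contain a copy of itself with all norms multiplied by $c$? In every even dimension $n\ge12$ we show that the Hilbert symbol condition of Conway, Rains and Sloane is sufficient, whatever the class number, as soon as $\sqrt c\ge D/4+O_n(1)$ if $n\equiv0,2\pmod 8$, or $\sqrt c\ge D/8+O_n(1)$ if $n\equiv4,6\pmod 8$. The constants $1/4$ and $1/8$ are best possible.

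\section{Introduction}

Let $\La$ be a positive definite rational lattice of even dimension $n=2k$. A {\em multiplier of norm $c$} is a linear map $\sigma$ with $\sigma\La\subseteq\La$ and $\sigma x\cdot\sigma y=c\,x\cdot y$ for all $x,y$. Its image is a {\em similar sublattice}, of index $c^k$. Throughout, $c$ is a positive integer. Conway, Rains and Sloane \cite[Theorem 1]{CRS} showed that a multiplier of norm $c$ can exist only if
\begin{equation}\label{hil}
(c,(-1)^k\det\La)_p=1\quad\mbox{for all primes }p .
\end{equation}
They proved the converse under two hypotheses. The first is that, after rescaling, $\La$ is a {\em maximal even} lattice, one contained in no larger even lattice of the same dimension. The second is that the genus of $\La$ has only one class.

By a theorem of Watson \cite{Wat}, the second hypothesis never holds when $n\ge12$. These are the dimensions treated here. We drop that hypothesis and determine how large an exceptional norm can be. The largest exceptions have order $(\det\La)^2$, and they are caused by a single short vector of the dual lattice.

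In Section 2 we state the results and show that they are sharp. Section 3 counts vectors of the dual lattice. In Sections 4 and 5 we estimate a Hecke operator on the genus, which finds the threshold to within a factor $1+o(1)$. Section 6 reduces the uncertainty in $\sqrt c$ to a bounded amount.

Similar sublattices have been enumerated for $\ZZ^4$ and $D_4$ \cite{BM}, for $A_4$ \cite{BHM} and in the plane \cite{BSZ}, and Zimmermann \cite{Zi} studies them by means of finite quadratic modules. For a fixed lattice, the standard approach to large norms is the equidistribution of Hecke points \cite{COU}. The closest work is that of Chenevier \cite{Ch}, who uses Arthur's classification to estimate the distribution of Kneser neighbors in a fixed genus. We use the classification in the same spirit, but our concern is the dependence on the lattice. Our examples are analogous to those which show that Sardari's exponent in strong approximation is optimal \cite{Sar}.

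Arthur's classification \cite{Ar} enters only through \cite[Theorem 2.1]{CZ}. The results that were left unproved in \cite{Ar} are supplied by the preprints \cite{AGI} and \cite{HD}.

\section{The existence of multipliers of large norm}

From now on $\La$ is a maximal even lattice of dimension $n=2k\ge12$ and determinant $D$. The norm of a vector $x$ is $x\cdot x$. Let $u$ be a minimal vector of the dual lattice $\La^*$, and put
\[
\mu=u\cdot u,\qquad N=\La\cap u^\perp,\qquad d=\det N=D\mu,\qquad \theta=\frac{n+1}{n-5}<2 .
\]
Let $d_0=2$ if $n\equiv0,2\pmod8$ and $d_0=4$ if $n\equiv4,6\pmod 8$. An even lattice of odd dimension has even determinant, and by Milgram's formula the determinant can be 2 only in dimensions $\equiv\pm1\pmod 8$. Hence $d\ge d_0$.

\begin{theorem}\label{main}
There is a constant $C_n$ such that, if $\sqrt c\ge D/(2d_0)+C_n$, then $\La$ has a multiplier of norm $c$ if and only if \eqref{hil} holds.
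\end{theorem}

This follows from two results which take account of the shape of $\La$.

\begin{theorem}\label{shape}
For each $\eta>0$ there is a constant $C=C(n,\eta)$ such that \eqref{hil} is sufficient whenever $c\ge CD^\theta$ and $\mu\sqrt c\ge\frac12+\eta$.
\end{theorem}

\begin{theorem}\label{edge}
There is a constant $C=C(n,d)$ such that \eqref{hil} is sufficient whenever $\sqrt c\ge1/(2\mu)+C$.
\end{theorem}

\paragraph{Proof of Theorem \ref{main}.}
Necessity is in \cite{CRS}. Since $1/(2\mu)=D/(2d)\le D/(2d_0)$, Theorem \ref{edge} settles the cases $d<8$. If $d\ge8$ then $\mu\sqrt c\ge1$ and $c\ge C_n^{2-\theta}(D/8)^\theta$, so Theorem \ref{shape} applies when $C_n$ is large.\bsq

\begin{theorem}\label{sharp}
For each $n$ and each $\eps>0$ there are maximal even lattices of arbitrarily large determinant $D$ which have no multiplier of norm $c$, for some $c$ satisfying \eqref{hil} and $\sqrt c\ge(1-\eps)D/(2d_0)$. If $4$ divides $n$ we can take $\sqrt c\ge D/(2d_0)-O(1)$.
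\end{theorem}

\paragraph{Proof.}
According as $n\equiv2,4,6,0\pmod8$, take the Cartan matrix of $A_2$, $A_4$, $E_6$, $E_8$, and a node whose deletion leaves $A_1$, $A_3$, $D_5$, $E_7$. Raising the diagonal entry at that node by 2 raises the determinant by $2d_0$. By Dirichlet's theorem we can repeat this until the determinant is a large prime $D$. Adding copies of $E_8$ gives an even lattice $\La$ of dimension $n$, which is maximal because $D$ is prime. The dual basis vector $u$ at the chosen node has norm $d_0/D$ and generates $\La^*/\La$.

If $\sigma$ is a multiplier of norm $c$, its transpose $\sigma^T=c\sigma^{-1}$ maps $\La^*$ into itself. So $\sigma^Tu\equiv xu\pmod\La$ for some integer $x$, and comparing norms gives $x^2\equiv c\pmod D$. The integer $j=D\,u\cdot\sigma^Tu$ therefore satisfies
\begin{equation}\label{obs}
j^2\equiv d_0^2c\pmod D,\qquad |j|\le d_0\sqrt c .
\end{equation}
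This is impossible if the congruence has a solution $j_0$ with $d_0\sqrt c<j_0<D/2$. On the other hand \eqref{hil} holds if $c$ is a norm from $\QQ(\sqrt{(-1)^kD})$.

For $k$ even, take $x=\lfloor D/(2d_0)\rfloor$, $c=x^2-D$ and $j_0=d_0x$. Then $\sqrt c=D/(2d_0)-O(1)$.

For $k$ odd, fix a large odd number $m$, and choose the prime $D$ so that also $D\equiv-d_0^2\pmod m$. There is a class $x\bmod m^2$ with $x\equiv d_0\pmod m$ and $x^2\equiv-D\pmod{m^2}$. Then $c=(x^2+D)/m^2$ and $j_0=(d_0x+D)/m$ are integers, and $j_0^2\equiv d_0^2c\pmod D$. Take the largest $x$ in its class for which $j_0<D/2$. Then $j_0=D/2+O(m)$, while $d_0\sqrt c=D/2-D/m+O(m)$.\bsq

\medskip
For example, the 12-dimensional lattice of determinant 101 obtained in this way has no multiplier of norm $43=12^2-101$.

\section{The vectors of the dual lattice}

We now assume \eqref{hil}. Implied constants depend only on $n$, and on $\eps$ and $\eta$ where these occur. Put $V=\QQ\La$ and $Q(x)=\frac12x\cdot x$. At each prime,
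\[
\La_p=H_1\perp\cdots\perp H_r\perp A,\qquad r\ge k-2\ge4,
\]
where $H_i$ is a hyperbolic plane with isotropic basis $e_i,f_i$, $e_i\cdot f_i=1$, and $A$ is the set of all vectors with integral $Q$ in an anisotropic space (\cite{Ei}, \cite{OM}). If that space is not zero, it is the field $\QQ_p(\sqrt{(-1)^kD})$ or the quaternion division algebra, with a multiple of the norm form, and $A$ and $A^*$ are fractional ideals of the maximal order. In particular $\La^*/\La$ has at most two generators.

By \eqref{hil} the maximal order contains an element of norm $c$. Let $g_p$ act on $A$ as left multiplication by this element, and put
\[
g_pe_i=ce_i,\qquad g_pf_i=f_i .
\]
Both $g_p$ and $g_p^T$ are multipliers of norm $c$ for $\La_p$ and for $\La_p^*$.

We use three known facts.

\begin{itemize}
\item[(A)] For a maximal even $\ZZ_p$-lattice $L$ of dimension $>2$, the group $O(L)$ is transitive on the primitive vectors of $L^*$ of a given norm (\cite[Theorem 1.3]{Sh2}; norm zero is classical \cite{Ei}).
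\item[(B)] (Eichler's criterion \cite[\S10]{Ei}.) If an even $\ZZ_p$-lattice $L$ contains two orthogonal hyperbolic planes, the isometries acting trivially on $L^*/L$ are transitive on the primitive vectors of $L^*$ of a given norm in a given coset of $L$.
\item[(C)] Let $L$ be an even lattice of dimension $m$ which contains three orthogonal hyperbolic planes at every prime. Let $\gamma\in L^*$, and let $t>0$ satisfy $t\equiv\gamma\cdot\gamma\pmod2$. The number of vectors of norm $t$ in $\gamma+L$, averaged over the genus of this coset, is $\asymp_m t^{m/2-1}(\det L)^{-1/2}$. The same holds for the number that are primitive in $L^*$.
\end{itemize}

Fact (C) is Siegel's formula. Indeed, in three hyperbolic planes the primitive solutions of $Q(x)=b$ have density between $1-p^{-3}$ and $1+p^{-2}$ for every $b\in\ZZ_p$, and so all solutions have density at most $(1+p^{-2})/(1-p^{-4})$. Integrating over the other coordinates, we see that the local densities in (C) lie between $1-p^{-3}$ and $(1-p^{-2})^{-1}$.

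By (A) we can choose the splitting of $\La_p$ so that
\begin{equation}\label{uform}
u=f_1+\beta e_1+\alpha,\qquad \beta\in\ZZ_p,\quad\alpha\in A^* .
\end{equation}
Thus (B) and (C) apply to $N$. We call $(u,y)$ a {\em primitive pair} if it is part of a basis of $\La^*$.

\begin{lemma}\label{count}
Let $\gamma\in\La^*$ and $a\in\QQ$ satisfy $\gamma\cdot\gamma\equiv c\mu\pmod2$ and $a\equiv u\cdot\gamma\pmod1$, and put $t=c\mu-a^2/\mu$. If $t/d^\theta$ exceeds a constant depending on $n$, there are $\gg t^{(n-3)/2}d^{-1/2}$ vectors $y\in\gamma+\La$ such that $y\cdot y=c\mu$, $u\cdot y=a$ and $(u,y)$ is a primitive pair.
\end{lemma}

\paragraph{Proof.}
Put $m=n-1$. Projection onto $u^\perp$ identifies $\La^*/\ZZ u$ with $N^*$, and maps the vectors $y\in\gamma+\La$ with $u\cdot y=a$ bijectively onto a coset of $N$. We must count the vectors of norm $t$ in this coset that are primitive in $N^*$. By (C) the average over the genus has the required size.

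Let $N'$ be the image of $N$ under an adelic isometry, which we use to identify the two discriminant groups. The difference $\Delta(z)$ of the vector-valued theta series of $N$ and $N'$ is a cusp form of weight $m/2$ for a unitary representation. On the usual fundamental domain every component of either series is bounded, since $N$ and $N'$ have minimum at least 2. Hence, with $v=\im z$,
\[
v^{m/2}|\Delta(z)|^2\ll v^{m/2}\sum_x e^{-\pi v\,x\cdot x}\ll d^{m/2}.
\]
Here $x$ runs over the nonzero vectors of $N^*$ and $N'^*$, and the last step is a packing estimate, both lattices having minimum at least $1/d$. The left side is modular invariant, so the bound holds for all $z$. Taking $v=1/t$ shows that the coefficients of $\Delta$ at any norm $t>0$ are $O((dt)^{m/4})$.

The Gram matrix of $N$ comes from one for $\La$ by deleting a row and a column, so $N^*/N$ has at most three generators. The vectors $w\in N^*$ with $jw$ in our coset therefore fill at most $j^3$ cosets. By M\"obius inversion our count differs from its average by
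\[
\ll\sum_{j\ge1}j^3(dt/j^2)^{m/4}\ll(dt)^{m/4}.
\]
This is small compared with $t^{m/2-1}d^{-1/2}$ when $t/d^\theta$ is large, because $\theta=(m+2)/(m-4)$.\bsq

\section{The averaging operator}

Let $G=O(V)$, $K_p=O(\La_p)$ and $K=\prod K_p$. The set of classes in the genus of $\La$ is $X=G(\QQ)\backslash G(\Ad_f)/K$. We give it the probability measure in which $M$ has weight proportional to $1/|\Aut M|$, and write $\bar F$ for the mean of a function $F$.

Call $M'\subseteq M$ {\em standard} if $(M_p,M'_p)\cong(\La_p,g_p\La_p)$ for all $p$. Then $c^{-1/2}M'$ is again in the genus. Define $TF(M)$ to be the average of $F(c^{-1/2}M')$ over the standard sublattices of $M$. Since $g_p^T\La_p$ and $g_p\La_p$ are equivalent under $K_p$, transposing similarities shows that $T$ is self-adjoint. It commutes with the Hecke operators at primes not dividing $c$, and $T^2$ lies in the Hecke algebra of $(G(\Ad_f),K)$.

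\paragraph{Satake parameters.}
Say that a lattice $L$ in $V_p$ has {\em depth} $j$ if it is maximal subject to $Q(L)\subseteq p^j\ZZ_p$. Let $p^{m_i}\ZZ_p$ be the set of $e_i$-coordinates of the vectors of $L$ in the span of $e_1,\ldots,e_i$. For $\nu\in\CC^r$ put
\[
I_\nu(L)=\prod_{i=1}^rp^{-(m_i-j/2)(\rho_i+\nu_i)},\qquad\rho_i=k-i .
\]
The Hecke algebra of $(G(\QQ_p),K_p)$ is commutative, and its characters are its eigenvalues on the functions $I_\nu$ \cite{Sat}. So $L^2(X)$ has an orthogonal basis of Hecke eigenfunctions, each of which has a parameter $\nu$ at every prime. The constant function has parameter $\rho$. We quote two results about an eigenfunction $F$.

\begin{itemize}
\item[(D)] (Murase and Sugano \cite{MS}.) Put
\[
L(s,F)=\prod_pL_p^0(s)\prod_{i=1}^r(1-p^{\nu_i-s})^{-1}(1-p^{-\nu_i-s})^{-1},
\]
where $L^0_p$ is a certain rational function of $p^{-s}$, independent of $F$, without zeros or poles in $\re s>2$. After multiplication by exponential and gamma factors independent of $F$, this function is meromorphic with finitely many poles, and is invariant under $s\mapsto1-s$. It has a pole at $s=k$ only if $F$ is constant.
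\item[(E)] (Arthur; Chen and Zou \cite[Theorem 2.1]{CZ}.) Write $[b]$ for the {\em string} $\{\frac{b-1}2,\frac{b-3}2,\ldots,\frac{1-b}2\}$. There is a formal sum $\psi=\sum\pi_i[b_i]$, where $\pi_i$ is a self-dual cuspidal representation of $GL_{n_i}(\Ad)$, $\sum n_ib_i=n$, and $n_i$ is even when $b_i$ is, such that outside a finite set $S$ of primes
\[
L^S(s,F)=\prod_i\prod_{j\in[b_i]}L^S(s+j,\pi_i).
\]
\end{itemize}
For $F=1$ we have $\psi=\psi_0=1[n-1]+\chi[1]$, where $\chi$ is the quadratic character attached to $(-1)^kD$.

Since $c$ may share factors with $D$, we need information at every prime. At a given prime put $w(x)=|x|$ if $r=k$, and $w(x)=\max(|x|,1)$ if $r<k$.

\begin{lemma}\label{types}
A nonconstant eigenfunction $F$ is of one of two types.
\begin{itemize}
\item[1.] $\psi$ contains $1[n-3]$, $L^S(s,F)$ has a pole at $s=k-1$, and $\sum_i(\rho_i-w(\re\nu_i))\ge k-2$ at every prime.
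\item[2.] All $b_i\le n-5$, and $\sum_i(\rho_i-w(\re\nu_i))\ge2k-6$ at every prime.
\end{itemize}
\end{lemma}

\paragraph{Proof.}
By the local Langlands correspondence, the twists $\pi_{i,p}|\cdot|^j$, $j\in[b_i]$, define an $n$-dimensional semisimple representation of the Weil group of $\QQ_p$ (we forget the monodromy operator). Let $U(\psi)$ be the multiset of Frobenius eigenvalues on its unramified part. We claim that for every $p$
\begin{equation}\label{multi}
U(\psi)+\{p^{\pm\rho_i}\}_{i\le r}=U(\psi_0)+\{p^{\pm\nu_i}\}_{i\le r}.
\end{equation}
We may suppose that $S$ contains $p$ and the primes dividing $D$. Let $B_p(x)$ be the product of the factors $1-bx$ over the left side of \eqref{multi}, divided by the same product over the right side. Compare the functional equation of $L(s,F)/L(s,1)$ given by (D) with the one given by the $\pi_i$. Local $\gamma$-factors do not depend on monodromy, so we find that
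\[
\prod_{p\in S}B_p(p^{-s})/B_p(p^{1-s})
\]
is an exponential times a quotient of products of gamma functions. Its zeros and poles therefore lie on finitely many horizontal lines. Those of the factor at $p$ form progressions with difference $2\pi i/\log p$, and progressions belonging to different primes meet at most once. Hence no factor has a zero or pole. The divisor of $B_p$ on $\CC^\times$ is then finite and invariant under multiplication by $p$, so it is empty. This proves \eqref{multi}.

In particular $U(\psi)$ has at least $n-1$ elements. Call the numbers $\log_p|b|$, for the $n$ eigenvalues $b$ of a Frobenius element, the {\em exponents} of $\psi$. They sum to zero, so by \eqref{multi} they are
\begin{equation}\label{expo}
\pm\re\nu_i\quad(i\le r),\qquad\pm(k-i)\quad(r<i\le k).
\end{equation}

Suppose some $b_i\ge n-4$. Then $\pi_i$ is a character of order at most 2, and $b_i$ is odd. Since $|U(\psi)|\ge n-1$, this character is unramified at all primes and hence trivial. If $b_i=n-1$ then $L(s,F)$ has a pole at $s=k$, contrary to (D). So $b_i=n-3$. The factor $\zeta^S(s-k+2)$ gives a pole at $s=k-1$, where the other factors converge absolutely. This is type 1. Otherwise all $b_i\le n-5$, which is type 2.

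Each $\pi_{i,p}$ is generic and unitary. By \cite{Ta} its exponents form shifted strings $[a]+x$ with $|x|<\frac12$, the nonzero shifts occurring in pairs $[a]\pm x$. Such a string contributes to $\psi$ strings of lengths $a+b_i-1,a+b_i-3,\ldots$, with the same shift.

In type 1 these lengths are at most $n-3$. We claim that in type 2 they are at most $n-5$. If not, then $a+b_i\ge n-3$ and $ab_i\le n$ for some $a$ and $i$. As $n\ge12$ and $b_i\le n-5$, this forces $b_i=1$ and $a\ge n-4$. All the $b_j$ are then at most 4, so $L^S(s,F)$ has no zeros in $\re s>\frac52$. But by \eqref{expo} some $|\re\nu_j|\ge(n-5)/2\ge\frac72$. The Euler factor at $p$ then gives $L(s,F)$ infinitely many poles on a vertical line, contrary to (D).

It remains to bound the sum $W$ of $w$ over the exponents. Since $w$ is convex, $W$ does not decrease if a pair $[j]\pm x$ is replaced by $[j]\pm\frac12$, that is, by $[j+1]$ and $[j-1]$. Here $j+1\le k+1\le n-5$. So we may assume that the strings are unshifted. The sum of $w$ over $[j]$ is $h(j)=\lfloor j^2/4\rfloor+w(0)$ for $j\ge1$, and with $h(0)=0$ this is a convex sequence. Therefore $W\le h(n-3)+h(3)$ in type 1 and $W\le h(n-5)+h(5)$ in type 2. By \eqref{expo},
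\[
2\sum_i(\rho_i-w(\re\nu_i))=h(n-1)+h(1)-W,
\]
and this is at least $2k-4$ and $4k-12$ in the two cases.\bsq

\medskip
Let $E_1$ and $E_2$ be the spans of the eigenfunctions of the two types, so that $L^2(X)=\CC\perp E_1\perp E_2$. The type is determined by the eigenvalues at almost all primes, so $T$ preserves this decomposition.

\begin{lemma}\label{norm}
The norm of $T$ is $\ll c^{-(k-2)/2+\eps}$ on $E_1$ and $\ll c^{-(k-3)+\eps}$ on $E_2$.
\end{lemma}

\paragraph{Proof.}
Let $p^\ell$ exactly divide $c$, and let $t_p(\nu)$ be the average of $I_\nu$ over the $K_p$-orbit of $g_p\La_p$. The eigenvalue of $T^2$ on an eigenfunction is $\prod_{p\mid c}t_p(\nu)^2$, and $|t_p(\nu)|\le t_p(\re\nu)$. By Lemma \ref{types} it is enough to prove, for real $\nu$, that
\begin{equation}\label{tp}
t_p(\nu)\le C_p\,p^{\eps\ell}\,p^{-\frac\ell2\sum(\rho_i-w(\nu_i))},
\end{equation}
where $C_p$ depends only on $p,n,\eps$ and equals 1 for $p$ large in terms of $n,\eps$.

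For a standard sublattice we have $0\le m_i\le\ell$, so $t_p(\nu)\le p^{\frac\ell2\sum|\nu_i|}t_p(0)$. Now $t_p(0)$ is the value at $g_p$ of Harish-Chandra's function $\Xi$ for the similitude group, which is $\ll_p(1+\ell)^{O(1)}p^{-\frac\ell2\sum\rho_i}$ \cite[Lemme II.1.1]{Wal}. (The choice of maximal compact subgroup affects only the constant.) There are finitely many possibilities for $\La_p$, so this disposes of any fixed prime.

For large $p$, form a random chain $\La_p=L_0\supset L_1\supset\cdots\supset L_\ell$, choosing $L_{j+1}$ uniformly among the sublattices of $L_j$ of depth $j+1$. These correspond to the maximal totally singular subspaces of $(L_j/pL_j,p^{-j}Q)$. Modulo its radical, this space is the sum of $r$ hyperbolic planes and an anisotropic space of dimension $k-r+\iota$, say. Here $\iota=0$ unless $A$ spans an unramified quadratic field. In that case $\iota$ alternates between $1$ and $-1$, and $\ell$ is even.

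A proportion $1/(1+p^{\rho_1+\iota})$ of these subspaces contain a given singular point. Whether or not a subspace contains the point, the subspace it induces in the space of Witt index $r-1$ is uniformly distributed. By induction the numbers $m_i$ change independently at each step: $m_i$ is unchanged with probability $1/(1+q_i)$, where $q_i=p^{\rho_i+\iota}\ge1$, and otherwise increases by 1. So a step multiplies the expectation of $I_\nu$ by
\[
\prod_i\frac{p^{(\rho_i+\nu_i)/2}+q_ip^{-(\rho_i+\nu_i)/2}}{1+q_i}\le2^r\prod_ip^{(|\nu_i-\iota|-\iota-\rho_i)/2}.
\]
Since $|x-1|+|x+1|=2\max(|x|,1)$, the expectation of $I_\nu(L_\ell)$ is at most $2^{r\ell}p^{-\frac\ell2\sum(\rho_i-w(\nu_i))}$.

With probability at least $2^{-r\ell}$ we end with all $m_i=\ell$. In that event $L_\ell$ is standard. Indeed $ce_1$ is primitive in $L_\ell$, so $L_\ell$ contains an isotropic vector $f$ with $e_1\cdot f=1$. The plane spanned by $e_1,f$ splits both $\La_p$ and $L_\ell$, and we continue in its complement. As the distribution of $L_\ell$ is $K_p$-invariant and $I_\nu>0$, we obtain \eqref{tp} with $4^{r\ell}$ in place of $C_pp^{\eps\ell}$. This suffices when $p^\eps\ge4^k$.\bsq

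\section{The theta lifts and the proof of Theorem \ref{shape}}

A function in $E_1$ can be very large at $\La$ when $\mu$ is small. The point of the next lemma is that it then takes nearly the same value at every lattice whose dual has an equally short vector. Let $R_t(M)$ be the number of primitive vectors of norm $t$ in $M^*$.

\begin{lemma}\label{sup}
If $F\in E_1$ and $R_\mu(M)>0$, then
\[
|F(\La)|^2\ll D\mu^{1-k}\|F\|^2,\qquad|F(\La)-F(M)|^2\ll Dd^{k-1}\|F\|^2 .
\]
\end{lemma}

\paragraph{Proof.}
{\em Step 1: $E_1$ lies in the span $Y$ of $1$ and the $R_t$.} By (A), $Y$ is the span of the functions $h\mapsto\sum_{x\in V,\,x\cdot x=t}\phi(h^{-1}x)$, where $\phi$ is a $K$-invariant Schwartz function on $V(\Ad_f)$. So $Y$ is stable under the Hecke algebra, and it is enough to show that no eigenfunction $F$ of type 1 is orthogonal to $Y$.

Such an $F$ generates an irreducible automorphic representation $\pi$ of $G(\Ad)$, which is cuspidal because $V$ is anisotropic. Ginzburg, Jiang and Soudry \cite[Theorem 1.1]{GJS} prove that if $L^S(s,\pi)$ has a pole at $s=k-j>0$, then $\pi\otimes\epsilon$ has a nonzero theta lift to $Sp_{2j}$, for some automorphic character $\epsilon$ which at each place is either $1$ or $\det$. Here $j=1$. So for some Schwartz function $\phi$ on $V(\Ad)$,
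\[
\int_{G(\QQ)\backslash G(\Ad)}\sum_{x\in V}\phi(h^{-1}x)F(h)\epsilon(h)\,dh\ne0 .
\]
By averaging we may assume that $\phi$ transforms by $\epsilon$ under $G(\RR)\times K$. Every vector of $V_p$ is orthogonal to a hyperbolic plane in $\La_p$, and so is fixed by a reflection in $K_p$. Likewise every real vector is fixed by a reflection. Since $\phi\ne0$ it follows that $\epsilon=1$. Grouping the $x$ by their norms, we see that $F$ is not orthogonal to $Y$.

{\em Step 2: the size of a theta lift.} For $h\in G(\Ad_f)$ let $\Theta_h(z)$ be the vector whose components, indexed by $\gamma\in\La^*/\La$, are $\sum_{x\in h(\gamma+\La)}e^{\pi iz\,x\cdot x}$. Its mean $\bar\Theta$ over $h$ is an Eisenstein series, and $\Theta_h-\bar\Theta$ is a cusp form of weight $k$ for the Weil representation. By Step 1 and M\"obius inversion, any $F\in E_1$ is a linear combination of the Fourier coefficients of $\Theta_h-\bar\Theta$. Hence there is a cusp form $\Phi$ such that, for the Petersson product,
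\[
F(h)=\langle\Theta_h-\bar\Theta,\Phi\rangle=\langle\Theta_h,\Phi\rangle .
\]
We claim that
\begin{equation}\label{ral}
\|\Phi\|^2\ll D^{1/2}\|F\|^2 .
\end{equation}
(The doubling method is used in a similar way for the basis problem in \cite{Mu}.)

Let $\phi_\gamma$ be the product of the Gaussian and the characteristic function of $\gamma+\prod\La_p$. Let $\xi$ be the sum over $\gamma$ of the tensor products of $\phi_\gamma$ with the complex conjugate of the adelic form of $\Phi_\gamma$. It is a vector in the tensor product of the Weil representation on $L^2(V(\Ad))$ with the cusp forms on $SL_2(\Ad)$, and it is fixed by every $SL_2(\ZZ_p)$. Since $n>6$, the inner product formula of Rallis \cite{Ra} applies:
\[
\|F\|^2=\mbox{const}\cdot\int_{SL_2(\Ad)}\langle g\xi,\xi\rangle\,dg .
\]
Here $V(\Ad)/V$ has volume 1, so that $\|\xi\|^2=\mbox{const}\cdot D^{-1/2}\|\Phi\|^2$. The integral over $SL_2(\RR)$ contributes a further constant, the reciprocal of the formal degree of the discrete series of weight $k$. These constants are positive and depend only on $n$.

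Let $P_p$ be the orthogonal projection onto the $SL_2(\ZZ_p)$-fixed vectors whose factor in $L^2(V_p)$ is a function on $\La_p^*/\La_p$. Put $Z_p=\int_{SL_2(\QQ_p)}P_pgP_p\,dg$, where $SL_2(\ZZ_p)$ has volume 1. For $j\ge1$ the double coset of $g=\mbox{diag}(p^j,p^{-j})$ has volume $(p+1)p^{2j-1}$. Also $\|P_pgP_p\|\le p^{-4j}$. Indeed the functions in question all have the characteristic function of $H_1\perp\cdots\perp H_4$ as a tensor factor, and this has inner product $p^{-4j}$ with its unitary dilate. Thus
\[
\|Z_p-P_p\|\le\sum_{j\ge1}(p+1)p^{-2j-1}=\frac1{p(p-1)} .
\]
The $Z_p$ are self-adjoint and commute, and $\prod_p(1-1/p(p-1))>0$. Therefore $\langle\prod Z_p\xi,\xi\rangle\gg\|\xi\|^2$, which proves \eqref{ral}.

{\em Step 3: the size of the theta series.} Enlarge the fundamental domain to the strip $|\re z|\le\frac12$, $\im z\ge\sqrt3/2$. A series with coefficients $a(\gamma,t)$, $t>0$, then has squared Petersson norm
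\[
\ll\sum_{\gamma,t}|a(\gamma,t)|^2t^{1-k}e^{-4t}.
\]
For the nonconstant part of $\bar\Theta$ this is $O(1)$, by (C). The coefficients of $\Theta_h$ are $O((1+t)^k)$, because $h\La$ has minimum at least 2. So the part of $\Theta_h$ that comes from any set of vectors of norm at least $\lambda$ has squared norm
\[
\ll\lambda^{1-k}\sum_{x\in h\La^*}e^{-\pi x\cdot x}=\lambda^{1-k}D^{1/2}\sum_{x\in h\La}e^{-\pi x\cdot x}\ll\lambda^{1-k}D^{1/2}.
\]
As $\mu\ll1$, we get $\|\Theta_1-\bar\Theta\|^2\ll D^{1/2}\mu^{1-k}$.

By Witt's theorem and (A) we may take $M=h\La$ with $hu=u$. The multiples of $u$ then cancel in $\Theta_1-\Theta_h$. All other vectors of $\La^*$ and $M^*$ have norm at least $1/d$, since they project to nonzero vectors of $N^*$ or $hN^*$. Hence $\|\Theta_1-\Theta_h\|^2\ll D^{1/2}d^{k-1}$. Both assertions now follow from \eqref{ral} and the Cauchy--Schwarz inequality.\bsq

\begin{lemma}\label{lower}
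Put $\Psi=R_\mu/\bar R_\mu$. Then $T\Psi(\La)\gg c^{-\eps}R_{c\mu}(\La)/\bar R_{c\mu}$.
\end{lemma}

\paragraph{Proof.}
Let $q$ be the number of standard sublattices of a lattice in the genus. Then $q\,TR_\mu(M)$ counts the pairs $(M',x)$ with $M'$ standard in $M$ and $x$ a primitive vector of norm $\mu/c$ in $M'^*$. The vector $cx$ lies in $M^*$ and has norm $c\mu$. Call the pair {\em good} if $cx$ is primitive in $M^*$. By (A) the number of good pairs is $bR_{c\mu}(M)$, with $b$ independent of $M$.

Now average over the genus, and count from the side of $M'$. This gives $b\bar R_{c\mu}=q\bar R_\mu\prod\tau_p$, where $\tau_p$ is the probability that $g_px$ is primitive in $\La_p^*$ for a random $x\in K_pu$. Hence $T\Psi\ge(\prod\tau_p)R_{c\mu}/\bar R_{c\mu}$.

If $p\nmid c$ then $\tau_p=1$. In any case $x$ and $g_px$ are primitive when the $f_1$-coordinate of $x$ is a unit. In a coset of $\La_p$ that meets $K_pu$, the vectors of norm $\mu$ have density at most $(1-p^{-2})^{-1}\le\frac43$. Those with a unit $f_1$-coordinate have density $1-1/p$, as one sees by solving for the $e_1$-coordinate. So $\tau_p\ge\frac38$, and $\prod\tau_p\gg c^{-\eps}$.\bsq

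\paragraph{Proof of Theorem \ref{shape}.}
Let $\Gamma$ be the set of $\gamma\in\La^*/\La$ with $\gamma\cdot\gamma\equiv c\mu\pmod2$. It contains the class defined by the vectors $g_pu$. For each $\gamma\in\Gamma$ there are $\gg\mu\sqrt c$ numbers $a\equiv u\cdot\gamma\pmod 1$ with $|a|\le\mu\sqrt c/(1+2\eta)$, because this bound is at least $\frac12$. For these $a$ we have
\[
t=c\mu-a^2/\mu\gg c\mu\ge CD^{\theta-1}d\gg Cd^\theta,
\]
since $d\ll D$. If $C$ is large, Lemma \ref{count} and (C) give
\[
R_{c\mu}(\La)\gg|\Gamma|\,\mu\sqrt c\,(c\mu)^{(n-3)/2}d^{-1/2}=|\Gamma|(c\mu)^{k-1}D^{-1/2}\gg\bar R_{c\mu}.
\]
By Lemma \ref{lower}, $T\Psi(\La)\gg c^{-\eps}$.

Define $\delta_M\in L^2(X)$ by $\langle F,\delta_M\rangle=F(M)$. The mass of the genus is $O(D^{k-1/2})$ by the mass formula for maximal lattices \cite{Sh1}, and $|\Aut M|\ll1$. So $\|\delta_M\|^2\ll D^{k-1/2}$. The function $\Psi$ is a convex combination of the $\delta_M$ with $R_\mu(M)>0$. By Lemma \ref{sup}, the product of the norms of the projections of $\delta_\La$ and $\delta_\La-\Psi$ onto $E_1$ is
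\[
\ll D(d/\mu)^{(k-1)/2}=D^{(k+1)/2}.
\]
As $\delta_\La-\Psi$ has mean zero, Lemma \ref{norm} yields
\[
T\delta_\La(\La)-T\Psi(\La)=\langle T(\delta_\La-\Psi),\delta_\La\rangle\ll c^{-(k-2)/2+\eps}D^{(k+1)/2}+c^{-(k-3)+\eps}D^{k-1/2}.
\]
For $k\ge6$ the number $\theta=\frac{2k+1}{2k-5}$ exceeds both $\frac{k+1}{k-2}$ and $\frac{2k-1}{2k-6}$. So for small $\eps$ the right side is bounded by a fixed negative power of $c$. It follows that $T\delta_\La(\La)>0$ when $C$ is large. That is, some standard sublattice of $\La$ is isometric to $\sqrt c\,\La$.\bsq

\section{The lattices with a section of small determinant}

Close to the threshold the main term above becomes smaller than the error. Instead we prescribe the multiplier on a plane, and average only over the orthogonal complement. In this section implied constants may also depend on $d$.

\paragraph{Proof of Theorem \ref{edge}.}
Write $u$ as in \eqref{uform} at each prime. Choose $a\in\QQ$ with $|a|\le\frac12$ such that $\lambda=a-\alpha\cdot g_p\alpha$ lies in $\ZZ_p$ for all $p$. The hypothesis gives
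\[
t=c\mu-a^2/\mu\ge C,\qquad c\ge C^2 .
\]
Put $u'=e_2+\beta f_2+\lambda e_1+\alpha$. Then $u'\cdot g_pu=a$, and by (A) some isometry $\kappa$ of $H_1\perp H_2$, extended by the identity, takes $u'$ to $u$. Define
\[
\sigma_p=\kappa g_p,\qquad y_p=\sigma_pu,\qquad y'_p=\sigma_p^Tu=g_p^Tu' .
\]
Both $y_p$ and $y_p'$ have norm $c\mu$ and inner product $a$ with $u$. The coordinates at $f_1$ and $e_2$ show that the pairs $(u,y_p)=\kappa(u',g_pu)$ and $(u,y'_p)$ are primitive in $\La_p^*$.

Apply Lemma \ref{count} to the class in $\La^*/\La$ defined by the $y_p$. For large $C$ it gives $\gg t^{(n-3)/2}$ vectors $y$. For each of them $(\La_p,u,y)\cong(\La_p,u,y_p)$ at all primes. This follows from (B), because an isometry of $N_p$ that is trivial on $N_p^*/N_p$ extends to an isometry of $\La_p$ fixing $u$. In the same way there are $\gg t^{(n-3)/2}$ vectors $y'$ that are everywhere equivalent to $y_p'$. Fix one $y$ and one $y'$.

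In the genus of the triple $(\La,u,y)$, the triples whose lattice is isometric to $\La$ make up a proportion $\gg1$ of the mass. For the genus of the pair $(\La,u)$ has $O(1)$ classes, at most the class number of $N$ times $|\Aut(N^*/N)|$. Each class can be completed to a triple in $O(t^{(n-3)/2})$ ways, since the third vector is determined by its projection, a vector of norm $t$ in one of finitely many lattices of dimension $n-1$. The same statement holds for $(\La,u,y')$.

After composing $\sigma_p$ with an isometry of $\La_p$ that fixes $u$, and moving $H_3$ and $H_4$ by this isometry, we may assume that $\sigma_pu=y$ for all $p$. Let $\La'\subseteq\La$ be the sublattice with $\La_p'=\sigma_p\La_p$. Since $\sigma_py'_p=cu$, the triple $(\La',y,cu)$, rescaled by $c^{-1/2}$, lies in the genus of $(\La,u,y')$.

Let $W$ be the orthogonal complement of $u$ and $y$, and let $J=O(W)$. On the probability space $J(\QQ)\backslash J(\Ad_f)$, let $F_1$ and $F_2$ be the characteristic functions of the conditions
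\[
j\La\cong\La\qquad\mbox{and}\qquad j\La'\cong\sqrt c\,\La .
\]
By Witt's theorem, $(j\La,u,y)$ and $(j\La',y,cu)$ run through their genera, each class being weighted by its mass. So $\bar F_1\gg1$ and $\bar F_2\gg1$. Since $j\La'\subseteq j\La$, it suffices to show that $\langle F_1,F_2\rangle>0$. We will prove that, if $p^\ell$ exactly divides $c$,
\begin{equation}\label{mix}
|\langle F_1,F_2\rangle-\bar F_1\bar F_2|\le(\ell+1)p^{-\ell/2}.
\end{equation}
This is enough, because the largest prime power dividing $c$ tends to infinity with $c$.

Let $K_1$ and $K_2$ be the stabilizers of $\La$ and $\La'$ in $J(\Ad_f)$. At every prime $K_1$ contains $O(H_3)$, which has reflections and has rotations of every unit spinor norm. Every positive rational is the spinor norm of a rotation of $W$. Hence $J(\Ad_f)$ is the product of $J(\QQ)$, the image of $\mbox{Spin}(W)(\Ad_f)$, and $K_1$. By strong approximation, the projection of $F_1$ onto the functions invariant under $\mbox{Spin}(W_p)$ is therefore the constant $\bar F_1$.

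On the orthogonal complement $\mathcal H$ of those functions we use the usual argument for property (T), as in \cite{Oh}. Identify $H_3\perp H_4$ with the $2\times2$ matrices over $\ZZ_p$, with $Q=\det$ and with $e_3,e_4$ spanning the first row. Let $SL_2(\QQ_p)$ act on these matrices by left multiplication, and trivially on their complement in $W_p$. That complement has dimension at least 6, so it contains an isotropic vector $z\ne0$. For $x$ in the first column, the maps
\[
v\mapsto v+(v\cdot z)x-(v\cdot x)z
\]
form a unipotent group $\QQ_p^2$, on which $SL_2(\QQ_p)$ acts in the standard way. By the Howe--Moore theorem $\QQ_p^2$ fixes no nonzero vector of $\mathcal H$. A unitary representation of $SL_2(\QQ_p)\ltimes\QQ_p^2$ with this property is tempered on $SL_2(\QQ_p)$.

Now $K_1$ contains $SL_2(\ZZ_p)$, and $K_2$ contains its conjugate by $\mbox{diag}(c,1)$. These are the stabilizers of two vertices at distance $\ell$ in the $(p+1)$-regular tree. In a tempered representation, the product of the projections onto their fixed vectors has norm no greater than in the regular representation. There it is given by averaging over spheres of radius $\ell$ in the tree, and has norm at most $(\ell+1)p^{-\ell/2}$. As $\|F_1\|,\|F_2\|\le1$, this proves \eqref{mix}.\bsq

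\paragraph{Remarks.}
For squarefree $D$ the argument also explains the exceptions below the threshold. Let $a_0$ be the least distance from $u\cdot\gamma$ to an integer, for $\gamma\in\Gamma$. If $\sigma$ is a multiplier of norm $c$, then taking $\gamma=\sigma^Tu$ shows that $a_0\le\mu\sqrt c$. Conversely, \eqref{hil} and $(1+\eta)a_0\le\mu\sqrt c$ are sufficient when $c\ge C(n,\eta)D^\theta$. Indeed $|\Gamma|\ll D^\eps$ in this case, so a single class $\gamma$ is enough in the proof of Theorem \ref{shape}.

We have not computed the constants $C_n$, and we have not treated lattices that are not maximal. The examples of Theorem \ref{sharp} also exist in dimensions 6, 8 and 10, but we do not know whether Theorem \ref{main} holds there.

\end{document}
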